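\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{RANDOM-SIGN JOSEPHSON COUPLING\\ THROUGH AN INTERACTING DIRTY FILM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Josephson coupling between two superconducting islands of size $d$, placed a distance $R$ apart on a dirty film of conductance $g\gg1$, is studied beyond its disorder average, for any ratio of interface and film resistances. Cooper-channel repulsion is known to steepen the power-law decay of the average. We show that the mesoscopic part escapes this suppression: at large $R$ its variance is $G_{A1}G_{A2}(D/R^2)^2/6\pi^4g^2$, where $G_{Ai}$ are the Andreev conductances of the islands and $D$ is the diffusion coefficient. The sign of the coupling therefore becomes random no later than at $\ln(R/d)\simeq(\pi/4)\sqrt g\,\ln g$, where the film is still a good metal. Neither a magnetic field nor localized spins are needed. The probability of a $\pi$ junction is found throughout the crossover.
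\end{abstract}

\section{Introduction}

Two superconducting islands on a normal film are coupled by Cooper pairs that diffuse between them. Repulsion between electrons in the film weakens this coupling~\cite{ALO}. In a dirty film the Cooper-channel repulsion does not die out at low energies, but tends to $\lambda_g=1/2\pi\sqrt g$~\cite{Fin}. Feigel'man, Larkin and Skvortsov~\cite{FLS,FLSlong} found, to lowest order in tunneling, that the Josephson energy $E_J$ then falls as $R^{-2-4\lambda_g}$, times a factor due to the zero-bias anomaly. The same authors extended the theory of the Andreev conductance $G_A$ to arbitrary interface transparency by a functional renormalization group (RG)~\cite{SLF}. The coupling beyond weak tunneling was considered in~\cite{FLSarray,FST}. All these results concern the disorder average $\langle E_J\rangle$, which is positive. It is this average that enters zero-field theories of the superconductor--metal transition~\cite{FLSarray,SMT}.

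Mesoscopic fluctuations of the supercurrent have been calculated for noninteracting electrons~\cite{AS,HS}, and in a good metal they are relatively small. Spivak and Kivelson~\cite{SK} asked whether they could reverse the sign of the coupling near the insulating state. Titov, Jacquod and Beenakker~\cite{TJB} proved that this never happens without interaction and magnetic field. The established routes to a random sign use localized spins~\cite{SK,GM} or broken time-reversal symmetry~\cite{field}. In the second case the average is suppressed while the variance is not, as for the exchange interaction in dirty metals~\cite{ZS}.

Here we show that weak repulsion alone has the same effect, and that it does so inside the window $\sqrt g\lesssim\ln(R/d)\ll g$ considered in~\cite{FLS}. The repulsion surrounds each island with a pair potential of opposite sign. This cloud screens the \emph{sum} of the Andreev reflection amplitudes, which determines $\langle E_J\rangle$. It does not screen the sum of their \emph{squares}, which determines both $G_A$ and the variance of $E_J$. Beyond a distance $R_*$ the power law of~\cite{FLS} thus gives neither the magnitude nor the sign of the coupling in a sample.

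The new results are the inequality (\ref{bound}), the variance (\ref{var0}), and the probability (\ref{Ppi}) of a $\pi$ junction. The inequality is an exact consequence of the functional RG equation. The other two are obtained from the $\sigma$-model in the leading logarithmic approximation, with omitted terms estimated by power counting.

\section{Replica $\sigma$-model}

We put $\hbar=1$ and measure conductances in units of $e^2/\hbar$, so that $g=2\nu D$, with $\nu$ the density of states per spin. Island $i=1,2$ has a fixed phase $\varphi_i$ and a radius $d$ of the order of its coherence length. It is attached to the film by a barrier of conductance $G_{Ti}=4\pi g a_i$, with arbitrary $a_i>0$. We use
\[
 s=\ln(r^2/d^2),\qquad \zeta=\ln(R^2/d^2),\qquad E_R=D/R^2,
\]
where $r$ is the distance from an island, and assume $1\ll\zeta\ll g$ and $T\lesssim E_R$.

As in~\cite{FLS,SLF}, the triplet interaction is neglected. The Cooper amplitude at the scale $s$ then obeys $d\lambda/ds=\lambda_g^2-\lambda^2$~\cite{Fin}. For an initial value $0\le\lambda_0\ll1$,
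\be
 \lambda=\frac{d\ln Y}{ds},\qquad
 Y(s)=\cosh\lambda_gs+\frac{\lambda_0}{\lambda_g}\sinh\lambda_gs .
\ee
All orders in $a\zeta$, $\lambda_0\zeta$ and $\zeta^2/g$ are kept. We assume that a gate screens the long-range Coulomb force, so that the zero-bias anomaly is negligible~\cite{SLF}. For weak tunneling this assumption is lifted in Section~6.

The part of the action that contains the matrix field $Q$ is
\be
 S=\frac{\pi\nu}{8}\int d^2r\,\tr\left[D(\nabla Q)^2-4({\bf h}\cdot\boldsymbol\tau)Q\right],
 \qquad {\bf h}=({\rm Re}\,\Delta,\,{\rm Im}\,\Delta,\,\epsilon),
 \label{action}
\ee
together with the coupling to the fluctuating interaction fields. Here $\epsilon$ is the Matsubara energy and $\boldsymbol\tau$ acts in the Nambu space. At subgap energies the barrier acts as a pair potential with $\int\Delta\,d^2r=2\pi Da_ie^{i\varphi_i}$. The total $\Delta({\bf r})$ also includes the potential induced by the repulsion. At the saddle point $Q={\bf n}\cdot\boldsymbol\tau$, with ${\bf n}^2=1$, Eq.~(\ref{action}) gives
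\be
 F=\pi\nu T\sum_{\epsilon>0}\int d^2r\left[D(\nabla{\bf n})^2-4{\bf h}\cdot{\bf n}\right].
 \label{F}
\ee

To find the fluctuations, take two groups of replicas with phase differences $\varphi=\varphi_1-\varphi_2$ and $\varphi'$. Let $\hat M_{\epsilon\epsilon'}(\varphi,\varphi')$ be the kernel of the Gaussian action for the two-component modes that connect the groups. Houzet and Skvortsov~\cite{HS} showed that the covariance of the free energies is $-2T^2\sum\tr\ln\hat M$, summed over energies of both signs. Conjugation by $\tau_x$ turns $\epsilon'\to-\epsilon'$ into $\varphi'\to-\varphi'$, so
\be
 \cov[F(\varphi),F(\varphi')]=-4T^2\sum_{\epsilon,\epsilon'>0}\sum_\pm
 \tr\ln\hat M_{\epsilon\epsilon'}(\varphi,\pm\varphi').
 \label{cov}
\ee
This formula was derived without interaction, but it holds at one loop in our problem too. The interaction fields are diagonal in replicas, so their fluctuations couple to inter-replica modes only through cubic and higher terms. The repulsion enters (\ref{cov}) solely through the self-consistent $\Delta({\bf r})$.

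Near one island, with its phase removed, $\Delta$ is real and ${\bf n}=(\sin\theta,0,\cos\theta)$. Primes will denote the second group of replicas. Write $Q=U\tau_ze^WU^{-1}$, where $U={\rm diag}(e^{-i\theta\tau_y/2},e^{-i\theta'\tau_y/2})$ and $W$ has the off-diagonal blocks $w=w_+\tau_x+w_-\tau_y$ and $-w^\dagger$. The connection $B=U^{-1}\nabla U$ anticommutes with $\tau_z$. The second-order part of $\tr(\nabla Q)^2$ is therefore $\tr[-(\nabla W)^2-2B^2W^2+2(BW)^2]$. The components $w_\pm$ decouple, with kernels
\be
 \hat M_\pm=-D\nabla^2-\frac D4(\nabla\theta\pm\nabla\theta')^2
 +\epsilon\cos\theta+\epsilon'\cos\theta'+\Delta(\sin\theta+\sin\theta').
 \label{M}
\ee

\section{Renormalization group}

We first recall the theory of a single island~\cite{SLF}, in the form needed below. At $r\sim\sqrt{D/\epsilon}$ the angle $\theta$ is small, and
\be
 \theta_\epsilon(r)=2jK_0\bigl(r\sqrt{2\epsilon/D}\bigr).
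 \label{tail}
\ee
This defines the pair amplitude $j$ of the island, a slow function of the logarithmic scale. The induced potential is $\Delta(r)=-\lambda\int_0^\infty\theta_\epsilon\,d\epsilon=-2D\lambda(s)j(s)/r^2$.

For $\epsilon\sim E_R$ and $r\ll R$ the energy term in the Usadel equation can be dropped. For $x=\pi/2-\theta$, with a dot denoting $d/ds$, we get
\be
 \ddot x=-\lambda(s)j(s)\sin x,\qquad \dot x(0)=a\sin x(0),\qquad
 x(\zeta)=\frac\pi2,\quad \dot x(\zeta)=j(\zeta).
 \label{pend}
\ee
The last two conditions come from matching to (\ref{tail}), and the physical solution has $0<x\le\pi/2$. These trajectories are the characteristics, $\dot x=u(x,s)$, of the functional RG equation of~\cite{SLF}:
\be
 u_s+uu_x=-\lambda\,j\sin x,\qquad u(x,0)=a\sin x,\qquad j=u(\pi/2,s).
 \label{FRG}
\ee
The Andreev conductance between the island and a reservoir at the distance $R$ is~\cite{SLF}
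\be
 G_A=4\pi gA,\qquad A=u_x(\pi/2,\zeta).
\ee

It is convenient to put $z=-\cos x$ and $u=f(z,s)\sin x$. By (\ref{F}), the free energy of the inner region per Matsubara frequency satisfies $\partial F/\partial z=4\pi^2gTf$. In the scattering description~\cite{scat} this region has eigenchannels with real Andreev amplitudes $\alpha_n\in[-1,1]$, and each contributes $-2T\ln(1-\alpha_nz)$. Hence
\be
 f=\sum_{k\ge1}m_kz^{k-1},\qquad m_k=\frac1{2\pi^2g}\sum_n\alpha_n^k,
 \qquad m_1=j,\quad m_2=A,
 \label{mom}
\ee
and $|m_k|\le A$ for $k\ge2$. Without interaction $\alpha_n=T_n/(2-T_n)\ge0$, where $T_n$ are the transmission eigenvalues. A pair potential that changes sign allows negative $\alpha_n$.

\section{Andreev conductance and pair amplitude}

The sign of the coupling will turn out to depend on the ratio
\[
 \kappa=A/j^2 .
\]
For weak tunneling, $a\zeta\ll1$, one has $j=a/Y$ and $A=\int_0^\zeta j^2ds$~\cite{FLS}. Then $\kappa$ equals
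\be
 \kappa_0(\zeta)=Y^2(\zeta)\int_0^\zeta\frac{ds}{Y^2(s)}
 =\frac{Y(\zeta)\sinh\lambda_g\zeta}{\lambda_g}\ \ge\ \zeta .
\ee
We now prove that for \emph{every} $a>0$ the function $\kappa(\zeta)$ increases and obeys
\be
 \tfrac13\,\kappa_0(\zeta)\le\kappa(\zeta)\le2\zeta\,Y^2(\zeta).
 \label{bound}
\ee

Let $f_k=\partial_z^kf$. Equation (\ref{FRG}) reads $\partial_sf+(1-z^2)ff_1=zf^2-\lambda j$. The interaction term disappears on differentiation with respect to $z$. Along a characteristic, $\dot z=(1-z^2)f$, we find
\begin{align}
 \dot f_1&=f^2+4zff_1-(1-z^2)f_1^2,\label{f1}\\
 \dot f_2&=6ff_1+6zf_1^2+6zff_2-3(1-z^2)f_1f_2,\label{f2}
\end{align}
with $f=a$ and $f_1=f_2=0$ at $s=0$. Define $\mu=(1-z)f_2/2f_1$. At fixed $z=0$ the same equations give
\begin{gather}
 \frac{dj}{d\zeta}=-(\lambda+A)j,\qquad
 \frac{dA}{d\zeta}=j^2-A^2-2\mu jA,\label{jA}\\
 \frac{d\kappa}{d\zeta}=2\lambda\kappa+1-2\mu\frac Aj+\frac{A^2}{j^2}.\label{kap}
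\end{gather}

\emph{Positivity.} By (\ref{jA}), $j>0$. The velocity $\dot x$ in (\ref{pend}) then decreases to its final value $j(\zeta)$. Thus $f>0$ along the trajectory, $j\zeta\le\pi/2$, and $\sin x(0)\ge j(\zeta)/a$. Equation (\ref{f1}) gives $f_1>0$. Since $z\le0$, it follows that $f\le j(s)$ and $\dot f_1\le j^2(s)$. Further, $v=u_x$ obeys $\dot v=-v^2-\lambda j\cos x\le-v^2$ with $v(0)\le a$. Therefore
\be
 0<A(\zeta)\le\min\left\{\int_0^\zeta j^2ds,\ \frac a{1+a\zeta}\right\},
 \qquad
 \frac{j(s)}{j(\zeta)}\le Y(\zeta)\,\frac{1+a\zeta}{1+as}\quad(s\le\zeta),
 \label{apriori}
\ee
where the last inequality comes from integrating (\ref{jA}). On any finite interval these estimates bound $f_1$ and keep $x(0)$ away from zero. The characteristics that reach $\pi/2$ thus never cross, and the solution of (\ref{pend}) continues to all $\zeta$.

\emph{Upper bound.} The two estimates for $A$ in (\ref{apriori}) give $\kappa\le\zeta(1+a\zeta)Y^2$ and $\kappa\le(\zeta+1/a)Y^2$. Using the first for $a\zeta\le1$ and the second otherwise, we get the upper bound in (\ref{bound}).

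\emph{Lower bound.} Put $\rho=f/f_1$. Equations (\ref{f1}) and (\ref{f2}) combine to
\be
 \dot\mu=-f_1\left\{\mu\rho^2-(1-z)(3-\mu)\rho+(1-z)\bigl[2\mu(1+z)-3z\bigr]\right\}.
\ee
The discriminant of this quadratic in $\rho$, divided by $1-z$, is
\[
 (1-z)(3-\mu)^2-4\mu\bigl[2\mu(1+z)-3z\bigr].
\]
It is linear in $z$. For $\mu=\sqrt{2/3}$ it equals $13/3-2\sqrt6<0$ at $z=0$ and $58/3-8\sqrt6<0$ at $z=-1$. So $\dot\mu<0$ whenever $\mu=\sqrt{2/3}$, for all $\rho$ and all $z\in[-1,0]$.

At small $s$ we have $f_1\simeq a^2s$ and $f_2\simeq3a^3s^2$, so $\mu$ starts from zero. Hence $\mu<\sqrt{2/3}$ always. Since $A/j>0$, Eq.~(\ref{kap}) now gives
\be
 \frac{d\kappa}{d\zeta}\ge2\lambda\kappa+\frac13 .
\ee
Integration from $\kappa(0)=0$ completes the proof of (\ref{bound}). The constant $1/3$ cannot be improved much: for $\lambda\equiv0$ and $a\to\infty$ one has $u=x/\zeta$ and $\kappa/\kappa_0=4/\pi^2$.

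The same estimates fix the large-distance behaviour. Let $\lambda_0\lesssim\lambda_g\lesssim a$. By (\ref{jA}), $dA^{-1}/d\zeta=1+2\mu\rho-\rho^2\le\min(5/3,\,1+2\rho)$, where now $\rho=(A\kappa)^{-1/2}$. At $\zeta=1/\lambda_g$, Eqs.~(\ref{bound}) and (\ref{apriori}) give $A=\kappa j^2\gtrsim\lambda_g$. For larger $\zeta$ it follows that $A^{-1}\lesssim\zeta$ and $\rho^2\lesssim\lambda_g\zeta e^{-2\lambda_g\zeta}$. Integrating, and using $A^{-1}>\zeta$, we obtain
\be
 A^{-1}=\zeta+O(1/\lambda_g),\qquad j\propto e^{-\lambda_g\zeta}/\zeta
 \qquad(\lambda_g\zeta\gg1).
 \label{asym}
\ee
The pair amplitude is screened as a power of distance, whereas $G_A$ approaches the normal conductance $4\pi g/\zeta$ of the film.

\section{Josephson coupling: mean and variance}

We write the phase-dependent free energy as $-E_J\cos\varphi$. Seen from the distance $R$, island 2 with its cloud has $\int\Delta\,d^2r=2\pi Dj_2$. Inserting this and the tail (\ref{tail}) of island 1 into (\ref{F}), we find
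\be
 \langle E_J\rangle=8\pi^2g\,j_1j_2\,T\sum_{\epsilon>0}K_0\bigl(\sqrt{2\epsilon/E_R}\bigr)
 \ \xrightarrow{\,T\to0\,}\ 4\pi g\,j_1j_2E_R .
 \label{mean}
\ee
For $j=a/Y$ this is Eq.~(7) of~\cite{FLS} without the zero-bias factor. For $j=\pi/2\zeta$ it is the noninteracting result of~\cite{FST}.

We now evaluate (\ref{cov}) for $\epsilon,\epsilon'\sim E_R$. Surround each island by a circle whose radius is a small fixed fraction of $R$. Inside it, the axially symmetric solutions of $\hat M_\pm y=0$ obey
\be
 \ddot y+\left[\tfrac14(\dot x\pm\dot x')^2+\tfrac12\lambda j(\cos x+\cos x')\right]y=0,
 \qquad
 \frac{\dot y}{y}\Big|_{s=0}=\frac a2(\cos x+\cos x').
\ee
Both $x$ and $x'$ satisfy the differential equation and the initial condition in (\ref{pend}). Substitution then shows that, for any $\lambda(s)$,
\be
 y_\pm=\sin\frac{x\pm x'}2 .
 \label{y}
\ee
To logarithmic accuracy $x'\to x$, and $x=\pi/2$ on the circle. There
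\be
 \dot y_+/y_+=u\cot x=0,\qquad \dot y_-/y_-=u_x=A .
\ee
The island with its cloud is therefore invisible to $w_+$. For $w_-$ the flux through the circle is $4\pi D\dot y=4\pi DAy$, so the island is a point scatterer with amplitude $t=4\pi DA$. This amplitude does not involve the screened quantity $j$.

Outside the circles both components have the free propagator
\[
 P=\frac{K_{\epsilon\epsilon'}}{2\pi D},\qquad
 K_{\epsilon\epsilon'}\equiv K_0\bigl(\sqrt{(\epsilon+\epsilon')/E_R}\bigr),
\]
from one island to the other. Restoring the phases of island $i$ replaces $w$ by $e^{-i\varphi_i\tau_z/2}we^{i\varphi_i'\tau_z/2}$. This rotates the vector $(w_+,w_-)$ through $(\varphi_i+\varphi_i')/2$. The directions scattered by the two islands thus make the angle $(\varphi+\varphi')/2$. The determinant for two rank-one scatterers gives
\be
 \tr\ln\hat M={\rm const}+\ln\left[1-t_1t_2P^2\cos^2\frac{\varphi+\varphi'}2\right].
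 \label{det}
\ee
Since $A_i<1/\zeta$, the logarithm can be expanded, and (\ref{cov}) becomes
\be
 \cov[F(\varphi),F(\varphi')]={\rm const}+
 16A_1A_2\,T^2\sum_{\epsilon,\epsilon'>0}K_{\epsilon\epsilon'}^2\,\cos\varphi\cos\varphi' .
 \label{varT}
\ee
There is no $\sin\varphi\sin\varphi'$ term, as time-reversal symmetry requires. The coefficient of $\cos\varphi\cos\varphi'$ is the variance of $E_J$. At $T=0$ we use $\int_0^\infty q^3K_0^2(q)\,dq=1/3$ to get $T^2\sum K_{\epsilon\epsilon'}^2=E_R^2/6\pi^2$. The result is
\be
 \boxed{\ \var E_J=\frac{8}{3\pi^2}A_1A_2E_R^2
 =\frac{G_{A1}G_{A2}}{6\pi^4g^2}\left(\frac D{R^2}\right)^2\ }
 \qquad(\kappa_i\gg\zeta).
 \label{var0}
\ee

The condition $\kappa_i\gg\zeta$ comes from the terms left out of (\ref{det}). A contribution to $\cos\varphi\cos\varphi'$ must contain the phase of each island in both groups of replicas. Besides the vertex $A_i$, island $i$ can supply these two phase factors in two ways.

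First, it can supply two tails (\ref{tail}), for example through the potential in (\ref{M}) outside the circles. This replaces $A_i$ by $O(j_i^2)$, a relative correction $O(1/\kappa_i)$. By (\ref{bound}) it is $O(1/\zeta)$ at most. Each further tail or scattering costs a factor $j$ or $A$, so higher harmonics in $\varphi$ are also smaller by at least $1/\zeta$.

Second, $j_i$ itself fluctuates because of the modes eliminated at smaller scales. By the Gel'fand--Yaglom formula and (\ref{y}), a shell $ds$ adds to $\tr\ln\hat M$ the amount
\[
 d\ln(y_+y_-)=d\ln(z-z')=\frac{(1-z^2)f(z)-(1-z'^2)f(z')}{z-z'}\,ds .
\]
The coefficient of $zz'$ is $(m_4-A)\,ds$. We insert it into (\ref{cov}) and compare with the term $4\pi^2gTjz$ in $F$. The shell is seen to give $j$ a random increment of variance $(A-m_4)\,ds/2\pi^4g^2$, where $0\le m_4\le A$. By (\ref{jA}), $\ln j$ also feels the universal conductance fluctuations $\delta A=O(1/g)$. Since $\kappa$ increases and $\kappa\ge\zeta/3$,
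\be
 \var\ln j\lesssim\frac1{g^2}\left(\int_0^\zeta\kappa\,ds+\zeta^2\right)\lesssim\frac{\zeta\kappa}{g^2}.
 \label{varj}
\ee
This adds $\langle E_J\rangle^2\sum_i\var\ln j_i$ to the variance, which is $O(\zeta/\kappa_1+\zeta/\kappa_2)$ relative to (\ref{var0}).

For weak tunneling $m_4$ and $\delta A$ are negligible, and the last term can be kept explicitly. At $T=0$, with no restriction on $\kappa_0/\zeta$,
\be
 \frac{\var E_J}{\langle E_J\rangle^2}=\frac1{6\pi^4g^2}
 \left[\kappa_0^2(\zeta)+6\int_0^\zeta\kappa_0\,ds\right].
\ee
Without interaction $\kappa_0=\zeta$, and the relative fluctuations remain small, of order $\zeta/g$.

The coefficient in (\ref{varT}) can be checked without replicas. Represent each channel in (\ref{mom}) by a site with pair potential $\alpha_n/2\pi\nu$. Second-order perturbation theory gives
\be
 E_J=\frac T{\pi^2\nu^2}\sum_{\epsilon>0}\sum_{n,l}\alpha_{1n}\alpha_{2l}\,|{\cal G}_\epsilon(n,l)|^2 ,
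 \label{chan}
\ee
where ${\cal G}$ is the electron Green function between the islands. Treat its elements as independent Gaussian variables with $\langle{\cal G}_\epsilon{\cal G}^*_{\epsilon'}\rangle=2\pi\nu P$. Then (\ref{chan}) reproduces both (\ref{mean}) and (\ref{varT}). It also shows why there is no conflict with~\cite{TJB}: without interaction all $\alpha_n\ge0$, and no term is negative.

\section{Sign of the coupling}

Equations (\ref{mean}) and (\ref{var0}) give, at $T=0$,
\be
 \eta\equiv\frac{\langle E_J\rangle}{\sqrt{\var E_J}}
 =\frac{\sqrt6\,\pi^2g}{\sqrt{\kappa_1\kappa_2}}
 \ \le\ \frac{3\sqrt6\,\pi^2g\,\lambda_g}{Y(\zeta)\sinh\lambda_g\zeta}.
 \label{eta}
\ee
The inequality follows from (\ref{bound}) and holds for any pair of contacts. The ratio $\eta$ decreases monotonically with $R$ and reaches unity at $\kappa\sim g$. The condition $\kappa\gg\zeta$ is amply satisfied there.

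The $k$th cumulant of $E_J$ is given by diagrams with $k$ replica loops, which carry the factor $g^{2-k}$. For $k\ge2$ each island contributes at most $O(A_i)$, because $|m_k|\le A$ and $j^2\le3A/\zeta$. The cumulant is thus $O(g^{2-k}A_1A_2E_R^k)$. In units of $(\var E_J)^{k/2}$ this is $O[(G_{A1}G_{A2})^{1-k/2}]$. For $G_{Ai}\gg1$ the distribution is therefore Gaussian apart from its far tails, and the probability of a $\pi$ junction is
\be
 \boxed{\ P(E_J<0)=\frac12\erfc\left(\frac{\sqrt3\,\pi^2g}{\sqrt{\kappa_1\kappa_2}}\right).\ }
 \label{Ppi}
\ee
It rises from practically zero to $1/2$.

Since $j$ is strongly screened, we must check that loop corrections do not restore the mean. They contain the vertices $m_k$ divided by $g$, and so add $O[(j+A)/g]$ to $dj/ds$. Using $A/j=\sqrt{A\kappa}\le\sqrt{\kappa/s}$, we find $\delta j/j\lesssim\sqrt{\zeta\kappa}/g$, of the same order as the fluctuations (\ref{varj}). At the crossover this is $\sqrt{\zeta/g}\ll1$. It becomes of order unity only when $\eta\lesssim\zeta/g$. At such distances (\ref{mean}) ceases to be accurate, but the mean is already negligible, and (\ref{var0}) and (\ref{Ppi}) are unaffected.

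Let $R_*$ be the distance at which $\eta=1$. For $\lambda_0\lesssim\lambda_g$ the two sides of (\ref{bound}) are of order $e^{2\lambda_g\zeta}/\lambda_g$ and $\zeta e^{2\lambda_g\zeta}$. Hence, uniformly in the transparencies,
\be
 \ln\frac{R_*}d=\frac\pi4\sqrt g\,\bigl[\ln g+O(\ln\ln g)\bigr].
 \label{Rstar}
\ee
A larger $\lambda_0$ increases $Y$, so (\ref{Rstar}) then remains an upper bound. The relative corrections to the conductivity at $R_*$ are only of order $g^{-1/2}\ln g$.

In the weak-tunneling regime of~\cite{FLS} the whole crossover is explicit:
\be
 \eta=\frac{\pi\sqrt{6g}\,(1+\beta)}{(X-1)(1+\beta/X)},\qquad
 X=\left(\frac Rd\right)^{4\lambda_g},\qquad
 \beta=\frac{\lambda_g-\lambda_0}{\lambda_g+\lambda_0}.
 \label{etaweak}
\ee
Here the gate is not needed. It was shown in~\cite{FLS,FLSlong} that long-range Coulomb fluctuations can be moved into the phases of the tunneling amplitudes and averaged separately. The mean and the random part of $E_J$ are both formed at $\epsilon\sim E_R$. They therefore acquire the same positive factor, which cancels in $\eta$.

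For $\beta=0$, Eq.~(\ref{etaweak}) gives $R_*/d=(1+\pi\sqrt{6g})^{\pi\sqrt g/2}$. This is about 30 for $g=1$ (a sheet resistance of $4\,{\rm k}\Omega$) and about 240 for $g=2$. These numbers are only a guide, since the expansion parameters are not very small at such $g$. They do indicate that the effect should be sought in rather resistive films.

For $\lambda_0\lesssim\lambda_g\lesssim a_i$ and $R\gtrsim R_*$, Eq.~(\ref{asym}) gives
\be
 \sqrt{\var E_J}\simeq\frac1\pi\sqrt{\frac23}\;\frac{D}{R^2\ln(R/d)} .
\ee
This magnitude depends on neither the transparency, the interaction nor the sheet conductance. Beyond $R_*$ it replaces the mean, which in this regime falls as $R^{-2-4\lambda_g}/\ln^2(R/d)$, as the typical coupling of a sample.

Finally, for several islands at comparable distances the determinant (\ref{det}) is replaced, to second order in $t_i$, by a sum over pairs. Different bonds are then uncorrelated at leading order, and for $\eta\ll1$ a triangle of islands is frustrated with probability $1/2$. We have kept the phases of the islands fixed throughout. How this frustration competes with their quantum fluctuations in an array of floating islands~\cite{FLSarray,SMT} remains open.

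\end{document}
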